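\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\bH}{\bar H}
\newcommand{\bI}{\bar I}
\newcommand{\rtdm}{\bar R^{\rm (TDM)}}
\newcommand{\racc}{\bar R^{\rm (ACC)}}
\newcommand{\rscc}{\bar R^{\rm (SCC)}}

\begin{document}

\title{\LARGE Wireless Coded Caching Can Nearly Double Its Nominal Gain by Staggering Weak and Strong Users}
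\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coded caching over the quasi-static Rayleigh fading Broadcast Channel when many users share $\Lambda$ cache states of normalized size $\gamma$. Zhao, Bazco-Nogueras, and Elia showed that, at any SNR, the effective gain over time division can reach the nominal value $\Lambda\gamma+1$. We show that this value can be exceeded. We present a scheme whose many-user gain, at any SNR, equals an explicit quantity $G^\star$ lying between $(2-\gamma)\Lambda\gamma$ and $2\Lambda\gamma+1$. The scheme serves every user, at constant power, and its placement ignores the channel. We prove that $G^\star$ is exactly optimal, for all $\Lambda$ and $\gamma$, under uncoded placement and layered delivery, a class that contains XOR multicasting, multi-rate transmission, and superposition coding. With no restriction on placement or delivery, $G^\star$ is exactly optimal for small and for large caches, and is always within a factor of two of the optimum.
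\end{abstract}

\begin{IEEEkeywords}
Coded caching, shared caches, quasi-static fading, piggyback coding, effective coded caching gain.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{oded} caching uses the content stored at the receivers to make one transmission useful to several of them. In the scheme of Maddah-Ali and Niesen (MN)~\cite{MN}, each of $K$ users stores a fraction $\gamma$ of a library, and each transmitted XOR serves $K\gamma+1$ users. This works because the subfile sent to any one of these users is cached by all the others.

Two obstacles arise in wireless networks. Files cannot be split into arbitrarily many subfiles~\cite{Shanmugam}, and an XOR cannot be sent faster than its weakest recipient can decode it. We first recall how these obstacles have been addressed, and then explain why uneven channels also offer a gain.

\subsection{Shared Caches and the Nominal Gain}
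A bounded file size leads to a bounded number $\Lambda$ of cache states, each shared by $B=K/\Lambda$ users. Over identical links and under uncoded placement, the best speed-up over Time Division Multiplexing (TDM) is then the \emph{nominal gain} $\Lambda\gamma+1$~\cite{Parrinello}.

Zhao, Bazco-Nogueras, and Elia~\cite{ZBE} studied this setting under quasi-static Rayleigh fading. They proved that XOR delivery loses all of its gain at low SNR, and they introduced the Aggregated Coded Caching (ACC) scheme. Their main result~\cite[Lemma~4]{ZBE} is that the gain of ACC tends to $\Lambda\gamma+1$ as $B\to\infty$, at any SNR. They later considered unequal path loss~\cite{NearFar} and the delivery time under Nakagami fading~\cite{Nakagami}. To our knowledge, $\Lambda\gamma+1$ is the largest many-user gain established so far in this setting.

\subsection{Uneven Channels: Motivation, Nature of the Gain, and Prior Work}
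Other responses to uneven channels include sending the MN XORs by superposition coding~\cite{Amiri,Lampiris}, and scheduling users opportunistically over many channel realizations~\cite{Ghorbel,StateAdaptive}. The work closest to ours is on \emph{piggyback coding}, due to Timo, Wigger, Saeedi Bidokhti, and Yener~\cite{Timo,BWT,BWY}, who build on Tuncel's coding theorem~\cite{Tuncel}. If a weak receiver has cached the message of a strong receiver, then one codeword can carry the messages of both. The weak receiver uses its cache, and the strong receiver decodes everything. In those works, the placement knows which receivers are weak and gives them more memory.

In our setting, the caches are equal and are filled before the channel is known. Piggyback coding is nevertheless useful, for the following reason. Under Rayleigh fading with average SNR $\rho$, about $B\,\dd s/\rho$ users of a group have an SNR in $[s,s+\dd s]$ when $s$ is small, and each of them needs a time proportional to $1/s$. The delivery time is thus spread evenly over a range of order $\ln B$ decibels. Since every group has users throughout this range, any group can act as the weak one with respect to any other.

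We can therefore serve $m$ users of widely different strengths at once, with the subfile of the $j$-th weakest cached only by the $j-1$ weaker ones. These subfiles are cached $(m-1)/2$ times on average, instead of $m-1$ times as in the MN and ACC schemes.

\subsection{Contributions and Organization}
We propose the \emph{Staggered Coded Caching} (SCC) scheme and determine its many-user gain $G^\star$ for every $\Lambda$, $\gamma$, and SNR (Theorem~\ref{th:main}). This gain is strictly larger than that of ACC for $\Lambda\gamma=1,\dots,\Lambda-2$, and it tends to $2\Lambda\gamma+1$ when $\Lambda$ grows with the integer $\Lambda\gamma$ fixed. For $\Lambda=40$ and $\gamma=0.1$, the example used in~\cite{ZBE}, the limiting gain rises from $5$ to $8.63$. The result also covers Rician fading and random path loss.

We then prove a matching converse for uncoded placement and layered delivery (Theorem~\ref{th:layered}). For unrestricted schemes, we prove that $G^\star$ is optimal at both ends of the memory range and is within a factor of two elsewhere (Theorem~\ref{th:general}). We do not prove that it is optimal among unrestricted schemes in the middle range.

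Section~\ref{se:model} gives the model, and Section~\ref{se:scheme} describes the scheme. Section~\ref{se:analysis} states the rate results and the converses. Section~\ref{se:numerical} evaluates them, and Section~\ref{se:conclusions} concludes. The longer proofs are in the appendices.

\subsubsection*{Notation}
We write $[n]\triangleq\{1,\dots,n\}$, $t\triangleq\Lambda\gamma$, and $L\triangleq\ln B$. Information is measured in nats. Unless stated otherwise, limits are taken as $B\to\infty$, with $\Lambda$, $\gamma$, and the fading law fixed.

\section{System Model and Problem Definition}\label{se:model}

A single-antenna transmitter holds $N\ge K$ independent, uniformly distributed files $W_1,\dots,W_N$ of $F$ nats each. The $K=\Lambda B$ users form $\Lambda\ge2$ groups $\Uc_1,\dots,\Uc_\Lambda$ of size $B\ge3$. All users of group $g$ store the same function $Z_g$ of the library, with $H(Z_g)\le\gamma NF$ and $\gamma\in[0,1)$. The groups and caches are fixed before the channel and the demands are known. A placement is \emph{uncoded} if each file $W_d$ is partitioned into subfiles $W_d^{\Tc}$, $\Tc\subseteq[\Lambda]$, and $Z_g$ consists of the subfiles with $g\in\Tc$.

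User $k$ requests $W_{d_k}$ and receives $Y_k^n=\sqrt{s_k}X^n+\xi_k^n$. Here $\E\|X^n\|^2\le n$, and $\xi_k^n$ is white complex Gaussian noise of unit power. The capacity of this link is $c_k\triangleq\ln(1+s_k)$. The SNRs $s_k$ are constant during the delivery (see also Remark~\ref{re:metric}) and are then known to all nodes. They are i.i.d., with
\begin{equation}\label{eq:fading}
\E\{s_k\}=\rho<\infty,\qquad \lim_{x\downarrow0}\frac{\Pr\{s_k\le x\}}{x}=\lambda\in(0,\infty).
\end{equation}
Rayleigh fading satisfies~\eqref{eq:fading} with $\lambda=1/\rho$. The condition also holds for Rician fading, and for Rayleigh fading multiplied by an i.i.d.\ path gain $\beta_k$ with $\E\{\beta_k+1/\beta_k\}<\infty$.

For a given channel realization, a scheme has \emph{delivery time} $T$ if, for every demand vector, its codes have $\limsup n/F\le T$ and vanishing error probability as $F\to\infty$. Its \emph{average rate} is
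\begin{equation}\label{eq:rate}
\bar R\triangleq\E\{K(1-\gamma)/T\}.
\end{equation}
TDM sends each user its $(1-\gamma)F$ missing nats separately, at rate $c_k$. The \emph{effective gain} of a scheme is $\bar R/\rtdm$.

The rate~\eqref{eq:rate} is based on the actual delay. In~\cite[Sec.~IV-A]{ZBE}, a proxy is used instead. If a stage serves a set $\Gc$ of groups in parallel, and user $k$ is served at rate $r_k$, this proxy is
\begin{equation}\label{eq:proxy}
\tilde R\triangleq|\Gc|\,\E\Big\{\min_{g\in\Gc}\frac1B\sum\nolimits_{k\in\Uc_g}r_k\Big\}.
\end{equation}
We work with~\eqref{eq:rate} because it is defined for every scheme, as a converse requires. The limiting gain of ACC is the same under both metrics (Lemma~\ref{le:baseline}), and our improvement holds under both (Remark~\ref{re:metric}).

\section{Staggered Coded-Caching Scheme}\label{se:scheme}

The scheme uses the following known form of piggyback coding.

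\begin{prop}[cf.~\cite{Tuncel,BWT}]\label{pr:piggy}
Let user $j\in[m]$ have capacity $c_j$, request a message of rate $r_j$, and know the messages of users $j+1,\dots,m$. Then each user $j$ can reliably decode messages $1,\dots,j$, provided that
\begin{equation}\label{eq:piggy}
r_1+\dots+r_j<c_j\qquad\text{for all } j\in[m].
\end{equation}
\end{prop}
\begin{proof}
Draw an independent Gaussian codeword for each tuple of messages. The side information of user $j$ leaves $e^{n(r_1+\dots+r_j)}$ candidates, and these form a random code of rate below $c_j$.
\end{proof}

If each $c_j$ is much larger than $c_{j-1}$, then~\eqref{eq:piggy} lets every user operate close to its own capacity. The delivery below keeps the served users in this configuration at all times.

\subsection{Staggered Coded-Caching Design}
The scheme has a parameter $m\in[\Lambda]$, the number of groups served together. Define
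\begin{equation}\label{eq:corner}
\ell_m\triangleq\Big(\sum_{j=0}^{m-1}\frac1{\Lambda-j}\Big)^{-1},\qquad \gamma_m\triangleq1-\frac{m\ell_m}{\Lambda}.
\end{equation}
Since $m\ell_m$ is the harmonic mean of $\Lambda-m+1,\dots,\Lambda$, we have $0=\gamma_1<\dots<\gamma_\Lambda<1$. We also set $(\gamma_{\Lambda+1},\ell_{\Lambda+1})\triangleq(1,0)$, which corresponds to caching everything. We describe the scheme for $\gamma=\gamma_m$. For $\gamma=\alpha\gamma_m+(1-\alpha)\gamma_{m+1}$ with $0<\alpha<1$, we use parameter $m$ on a fraction $\alpha$ of each file, and parameter $m+1$ on the rest.

\subsubsection{Placement Phase}
Each file $W_d$ is split into subfiles $W_d^\Tc$, one for each $\Tc\subseteq[\Lambda]$ with $|\Tc|<m$. A subfile with $|\Tc|=j$ has size
\begin{equation}\label{eq:size}
\frac{\ell_m}{(\Lambda-j)\binom{\Lambda}{j}}F=\ell_m\frac{j!\,(\Lambda-j-1)!}{\Lambda!}F,
\end{equation}
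and it is stored by the groups in $\Tc$. By~\eqref{eq:corner}, these sizes add up to $F$. For each $j<m$, a group misses $\binom{\Lambda-1}{j}$ subfiles of each file, of total size $\ell_mF/\Lambda$. It therefore stores a fraction $\gamma_m$ of the library.

\subsubsection{Delivery Phase}
There is one transmission stage for each of the $\Lambda!/(\Lambda-m)!$ ordered tuples $(g_1,\dots,g_m)$ of distinct groups. In this stage, each user $k\in\Uc_{g_j}$ receives a new piece of the subfile $W_{d_k}^{\{g_1,\dots,g_{j-1}\}}$. Every piece has size $aF$, where $a\triangleq\ell_m(\Lambda-m)!/\Lambda!$.

Consider a group $g$ and a set $\Tc\not\ni g$ of size $j<m$. The set of predecessors of $g$ equals $\Tc$ in exactly $j!\,(\Lambda-j-1)!/(\Lambda-m)!$ stages. By~\eqref{eq:size}, the pieces thus make up each missing subfile exactly.

To specify the timing of a stage, define the \emph{workloads}
\begin{equation}
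A_g(x)\triangleq\sum_{k\in\Uc_g:\,c_k\le x}\frac1{c_k},\qquad A_g\triangleq A_g(\infty).
\end{equation}
We compare them with the function $u(x)\triangleq\min\{1,\max\{0,1+(\ln x)/L\}\}$ through
\begin{equation}\label{eq:eta}
\eta\triangleq\max_{g\in[\Lambda]}\ \sup_{x>0}\Big|\frac{A_g(x)}{\lambda BL}-u(x)\Big|.
\end{equation}
The transmitter computes $\eta$ from the channel realization and sets
\begin{equation}\label{eq:param}
\epsilon\triangleq\frac1L,\qquad \delta\triangleq2\eta+\frac{\ln L}{L},\qquad \tau\triangleq\frac{a\lambda BL}{1-\epsilon}.
\end{equation}
With time measured in units of $F$ channel uses, the stage proceeds as follows.
\begin{enumerate}
\item Group $g_j$ starts at time $(m-j)\delta\tau$, so that $g_m$ starts first and $g_1$ starts last.
\item Each group serves its users consecutively, from the weakest to the strongest. User $k$ is served at rate $r_k=(1-\epsilon)c_k$ until its piece is complete.
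\item On each interval where the set of active users is constant, the data for these users are sent in one codeword, as in Proposition~\ref{pr:piggy}.
\end{enumerate}
The side information needed in the last step is available, because for $i<j$ the piece sent to a user of $g_j$ is cached by $g_i$. The rate condition~\eqref{eq:piggy} is verified in Lemma~\ref{le:time}. The next example shows the mechanism with simpler values of the rates and offsets.

\begin{example}
Let $\Lambda=m=2$, so that $\gamma=1/3$ and each file has three equal subfiles $W^\emptyset$, $W^{\{1\}}$, and $W^{\{2\}}$. Suppose that each group has $J$ classes of users, and that class $i$ has $9\cdot10^{i-1}$ users of capacity $10^i$ subfiles per unit time. At $90\%$ of capacity, a class needs one time unit per subfile.

In stage $(1,2)$, let group $2$ start one unit early. Class $i$ of group $1$ then receives its subfiles $W^\emptyset$ while class $i+1$ of group $2$ receives its subfiles $W^{\{1\}}$. Condition~\eqref{eq:piggy} holds because $0.9(10^i+10^{i+1})<10^{i+1}$. The two stages take $2(J+1)$ units in total. TDM takes $3.6J$ units, and using ACC for the cached subfiles and TDM for $W^\emptyset$ takes $2.7J$ units.
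\end{example}

\section{Average Rate Analysis}\label{se:analysis}

We first analyze the delivery times and deduce the gain of the SCC scheme. We then turn to the converses.

\subsection{Delivery Time of the TDM, ACC, and SCC Schemes}

For integer $t$, the ACC scheme~\cite{ZBE} splits each file into $\binom\Lambda t$ equal subfiles and has one stage for each set $\Gc$ of $t+1$ groups. These groups are served in parallel, and each of their users receives one subfile at rate $c_k$. Hence
\begin{equation}\label{eq:times}
T^{\rm(TDM)}=(1-\gamma)\sum_{g=1}^\Lambda A_g,\qquad
T^{\rm(ACC)}=\binom{\Lambda}{t}^{-1}\sum_{|\Gc|=t+1}\max_{g\in\Gc}A_g .
\end{equation}

\begin{lemma}\label{le:time}
Let $\gamma=\gamma_m$. For every channel realization with positive SNRs, the SCC scheme delivers all requested files, and
\begin{equation}\label{eq:scctime}
\frac{1-\eta}{1-\epsilon}\le\frac{T^{\rm(SCC)}}{\ell_m\lambda BL}\le\frac{1+\eta+(m-1)\delta}{1-\epsilon}.
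\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:time}.
\end{proof}

The next lemma contains all that we need about the fading. Let $q\triangleq\lceil B/L\rceil$. Let $S_g$ be the sum of $1/s_k$ over the $q$ weakest users of group $g$, and let $S\triangleq\min_gS_g$.

\begin{lemma}\label{le:fading}
Under~\eqref{eq:fading}, $\eta\to0$ in probability, and $\E|\lambda BL/S-1|\to0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:fading}.
\end{proof}

\subsection{Effective Gain in the Large-$B$ Region}

We begin with the two reference schemes.

\begin{lemma}\label{le:baseline}
We have $\lambda L\rtdm\to1$. For integer $\Lambda\gamma$, we have $\racc/\rtdm\to\Lambda\gamma+1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:main}.
\end{proof}

Our main result is the following.

\begin{theorem}\label{th:main}
For every $\Lambda$, every $\gamma\in[0,1)$, and every fading law satisfying~\eqref{eq:fading}, in particular Rayleigh fading at any average SNR,
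\begin{equation}\label{eq:gstar}
\lim_{B\to\infty}\frac{\rscc}{\rtdm}=G^\star\triangleq\min_{m\in[\Lambda]:\,m>\Lambda\gamma}\ \frac{\Lambda(1-\gamma)}{m-\Lambda\gamma}\sum_{j=0}^{m-1}\frac{m-j}{\Lambda-j}.
\end{equation}
At $\gamma=\gamma_m$ we have $G^\star=m$, and for $\gamma\ge\gamma_\Lambda$ we have $G^\star=\Lambda$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:main}.
\end{proof}

\begin{coro}\label{co:double}
For all $\Lambda$ and $\gamma$,
\begin{equation}\label{eq:double}
(2-\gamma)\Lambda\gamma\le G^\star\le2\Lambda\gamma+1 .
\end{equation}
If $\Lambda\gamma$ is an integer, then $G^\star\ge(1-\gamma)(2\Lambda\gamma+1)$. If $\Lambda\gamma\in\{1,\dots,\Lambda-2\}$, then $G^\star>\Lambda\gamma+1$.
\end{coro}
\begin{proof}
See Appendix~\ref{ap:double}.
\end{proof}

\begin{remark}\label{re:metric}
The improvement also holds under the conventions of~\cite{ZBE}. First, the SNRs may be redrawn between stages, because each stage is analyzed separately and their number does not depend on $B$. Second, at $\gamma=\gamma_m$, all $m$ groups are active during a fraction of the stage that tends to one in probability, and $r_k=(1-\epsilon)c_k$. By the $L^1$ law of large numbers, the proxy~\eqref{eq:proxy} tends to $m\E\{c_k\}$, which is again $G^\star$ times its value for TDM.
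\end{remark}

\subsection{Optimality Among Layered Schemes}

One might hope to gain more by combining staggering with XORs, superposition, or power allocation. The following class allows all of these.

\begin{definition}\label{de:layered}
A delivery is \emph{layered} if the following holds for each channel realization and demand vector. The signal is $X^n=\sum_{i\in\Ic}X_i^n$, where the finite set $\Ic$ does not depend on $F$. Layer $X_i^n$ is a function of a message $M_i$, which is an arbitrary function of the library, and $\E\langle X_i^n,X_{i'}^n\rangle=0$ for $i\ne i'$. Each user $k\in\Uc_g$ has a set $\Jc_k\subseteq\Ic$ such that, with vanishing error probability,
\begin{enumerate}
\item $M_{\Jc_k}\triangleq(M_i)_{i\in\Jc_k}$ can be decoded from $Z_g$ and $\sqrt{s_k}\sum_{i\in\Jc_k}X_i^n+\xi_k^n$, and
\item $W_{d_k}$ can be recovered from $Z_g$ and $M_{\Jc_k}$.
\end{enumerate}
Random codebooks known to all nodes are allowed. Expectations and probabilities are then averaged over the codebooks, and entropies are conditioned on them.
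\end{definition}

In words, each user decodes some layers, possibly jointly, and does not rely on the others. The layers may be time slots or superposed independent Gaussian codewords, and the messages may be nonlinear and dependent. The TDM, MN, ACC, and SCC schemes are all layered. The definition does not cover, for example, dirty paper coding.

\begin{theorem}\label{th:layered}
For all $\Lambda$ and $\gamma$, every sequence of schemes with uncoded placement and layered delivery satisfies $\limsup_{B\to\infty}\bar R/\rtdm\le G^\star$. The SCC scheme thus attains the optimal many-user gain in this class.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:layered}.
\end{proof}

\begin{remark}
The new placement is necessary. If every subfile is cached by exactly $t$ groups, then~\eqref{eq:cumulative} with $\nu=t$ shows that no layered delivery has a limiting gain above $t+1$.
\end{remark}

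\subsection{Bounds for Unrestricted Schemes}

\begin{theorem}\label{th:general}
Every sequence of schemes, with arbitrary placement and delivery, satisfies
\begin{equation}\label{eq:general}
\limsup_{B\to\infty}\frac{\bar R}{\rtdm}\le\frac{\Lambda(1-\gamma)}{\max_{\sigma\in[\Lambda]}\sigma(1-\sigma\gamma)}\le2G^\star .
\end{equation}
The middle term equals $G^\star$, so that the SCC scheme is optimal among all schemes, if
\begin{equation}\label{eq:ends}
\gamma\le\frac1{2\Lambda-1}\qquad\text{or}\qquad\gamma\ge1-\Big(\sum_{i=1}^\Lambda\frac1i\Big)^{-1}.
\end{equation}
For uncoded placement, arbitrary delivery, and integer $t=\Lambda\gamma\ge1$, we also have
\begin{equation}\label{eq:uncoded}
\limsup_{B\to\infty}\frac{\bar R}{\rtdm}\le\frac{\Lambda-t}{\max_{\sigma\in[\Lambda]}\sigma\binom{\Lambda-t}{\sigma}/\binom{\Lambda}{\sigma}}\le\frac e2(2t+1)\le\frac{e\,G^\star}{2(1-\gamma)}.
\end{equation}
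\end{theorem}
\begin{proof}
See Appendix~\ref{ap:general}.
\end{proof}

For $\Lambda=2$, condition~\eqref{eq:ends} covers every $\gamma$. At $\gamma=0$, the theorem says that TDM is asymptotically optimal without caches. The gain $G^\star$ therefore does not come from the choice of a weak reference scheme.

\section{Numerical Results}\label{se:numerical}

Table~\ref{ta:gains} evaluates the limiting gains and the two unrestricted-delivery bounds from their closed forms.

\begin{table}[h]
\centering
\caption{Effective gains as $B\to\infty$, at any SNR}\label{ta:gains}
\begin{tabular}{cc|cc|cc}
\hline
$\Lambda$ & $\gamma$ & ACC & SCC ($G^\star$) & First bound in~\eqref{eq:uncoded} & First bound in~\eqref{eq:general}\\
\hline
10 & 0.1 & 2 & 2.80 & 3.60 & 3.60\\
20 & 0.1 & 3 & 4.75 & 6.26 & 7.20\\
40 & 0.1 & 5 & 8.63 & 11.44 & 14.40\\
20 & 0.2 & 5 & 8.26 & 10.65 & 13.33\\
10 & 0.5 & 6 & 8.57 & 10.00 & 10.00\\
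\hline
\end{tabular}
\end{table}

In these examples, SCC stores more subfiles per file than ACC, although their number is at most $2^\Lambda$ for any $K$. At equal gain, the comparison can reverse. With $\gamma=0.1$, ACC reaches a gain of $5$ with $\Lambda=40$ and $\binom{40}{4}=91390$ subfiles. SCC reaches the same gain with $\Lambda=22$, $\gamma_5\approx0.095$, and $\sum_{j\le4}\binom{22}{j}=9109$ subfiles. These counts concern the placement only, since both schemes cut the subfiles further during delivery.

The table gives limits and should not be read as a prediction for small $B$. Under Rayleigh fading, a large gain in the actual delay requires very many users, whatever the scheme. Indeed, the weakest user may request a file with $H(W_d|Z_g)\ge(1-\gamma)F$, so that $\bar R\le K\E\{\min_ks_k\}=\rho$. On the other hand, $\rtdm=(1+o(1))\rho/\ln K$. No scheme therefore has a gain above $(1+o(1))\ln K$.

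\section{Conclusions}\label{se:conclusions}

The nominal gain $\Lambda\gamma+1$ is not the many-user limit of shared-cache coded caching under quasi-static fading. Serving each group in order of SNR, with staggered starting times, makes side information necessary in only one direction. This nearly doubles the gain when $\gamma$ is small and $\Lambda\gamma$ is large. The resulting gain is optimal under uncoded placement and layered delivery, and it is optimal among all schemes under~\eqref{eq:ends}. Whether coded placement or non-layered delivery can improve on it for other cache sizes remains open. Theorem~\ref{th:general} limits any such improvement to a factor of two.

\appendices

\section{Proof of Lemma~\ref{le:time}}\label{ap:time}

Fix a stage. Measured from the start of its group $g$, user $k$ is active within the interval
\[
\Big[\tau\frac{A_g(c_k^-)}{\lambda BL},\ \tau\frac{A_g(c_k)}{\lambda BL}\Big],
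\]
where $A_g(c_k^-)$ is the left limit. By~\eqref{eq:eta} and the continuity of $u$, a user $k\in\Uc_{g_j}$ that is active at time $\tau z$ satisfies $|z-(m-j)\delta-u(c_k)|\le\eta$.

Suppose that $k\in\Uc_{g_i}$ and $k'\in\Uc_{g_j}$ are active together, with $i<j$. Then
\[
u(c_{k'})-u(c_k)\ge(j-i)\delta-2\eta\ge(j-i)\frac{\ln L}{L}>0 .
\]
As a function of $\ln x$, $u$ is nondecreasing and $(1/L)$-Lipschitz. It follows that $c_k\le\epsilon^{j-i}c_{k'}$. The total rate of the active users of $g_1,\dots,g_j$ is therefore at most
\[
(1-\epsilon)c_{k'}(1+\epsilon+\dots+\epsilon^{j-1})<c_{k'},
\]
which is~\eqref{eq:piggy}. The number of codewords does not depend on $F$, so the total error probability vanishes as $F\to\infty$.

Each group is active for a time $\tau A_g/(\lambda BL)$, which lies between $\tau(1-\eta)$ and $\tau(1+\eta)$. The stage thus lasts between $\tau(1-\eta)$ and $\tau(1+\eta+(m-1)\delta)$, and all $m$ groups are active from time $(m-1)\delta\tau$ to time $(1-\eta)\tau$. Multiplying by the number of stages, which is $\ell_m/a$, gives~\eqref{eq:scctime}.\qed

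\section{Proof of Lemma~\ref{le:fading}}\label{ap:fading}

\subsection{Convergence of $\eta$}
Let $\Phi(x)\triangleq\Pr\{c_k\le x\}$. By~\eqref{eq:fading}, $\Phi(x)/x\to\lambda$ as $x\downarrow0$, and hence $\Phi(x)\le\kappa x$ for all $x>0$ and some constant $\kappa$. Fix $\theta\in[0,1]$, and put $x_\theta\triangleq B^{\theta-1}$ and $y\triangleq1/(B\sqrt L)$.

With probability at least $1-\kappa/\sqrt L$, no user of group $g$ has $c_k\le y$. In that case, $A_g(x_\theta)$ equals the sum of the $B$ i.i.d.\ variables $\mathbb I\{y<c_k\le x_\theta\}/c_k$. Integrating by parts, each has mean
\[
\frac{\Phi(x_\theta)}{x_\theta}-\frac{\Phi(y)}{y}+\int_y^{x_\theta}\frac{\Phi(x)}{x^2}\dd x=\lambda\theta L+o(L),
\]
and second moment at most $\Phi(x_\theta)/x_\theta^2+2\int_y^{x_\theta}\Phi(x)x^{-3}\dd x\le3\kappa/y$. The variance of the sum is thus at most $3\kappa B^2\sqrt L=o(B^2L^2)$. Chebyshev's inequality gives
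\begin{equation}\label{eq:pointwise}
\frac{A_g(x_\theta)}{\lambda BL}\to\theta=u(x_\theta)\quad\text{in probability}.
\end{equation}
Both $A_g(\cdot)$ and $u$ are nondecreasing, $u$ vanishes below $1/B$, and $0\le A_g-A_g(1)\le B$. For any integer $J\ge1$, $\eta$ is therefore at most $1/J+1/(\lambda L)$ plus the largest error in~\eqref{eq:pointwise} over $g\in[\Lambda]$ and $\theta\in\{0,1/J,\dots,1\}$. Hence $\eta\to0$ in probability.

\subsection{Convergence of $S$}
Since $c_k\le s_k$, we have $S_g\le A_g$. For $\theta<1$, the expected number of users of group $g$ with $c_k\le x_\theta$ is at most $\kappa B^\theta=o(q)$. With probability tending to one, they are all among the $q$ weakest. They also satisfy $s_k=(1+o(1))c_k$ uniformly, so that $S_g\ge(1-o(1))A_g(x_\theta)$. As $\theta<1$ is arbitrary, $\zeta_g\triangleq\lambda BL/S_g\to1$ in probability.

Let $s_{(1)}\le\dots\le s_{(B)}$ be the ordered SNRs of the group. Write $s_{(i)}=Q(U_{(i)})$, where $Q$ is the quantile function and the $U_{(i)}$ are uniform order statistics. Given $\omega>0$, condition~\eqref{eq:fading} provides $v_0>0$ such that $Q(v)\le(1+\omega)v/\lambda$ for $v\le v_0$. For $i\le q$, we obtain
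\[
\E\{s_{(i)}\}\le\frac{(1+\omega)i}{\lambda(B+1)}+B\rho\Pr\{\mathrm{Bin}(B-1,v_0)<q\}.
\]
The last term covers the event $U_{(q)}>v_0$, on which we bound $s_{(i)}$ by the sum of all $B$ SNRs. It is exponentially small in $B$. Thus $\E\{s_{(i)}\}\le(1+o(1))i/(\lambda B)$, uniformly in $i\le q$.

The Cauchy--Schwarz inequality gives
\[
\Big(\sum_{i\le q}\frac1i\Big)^2\le S_g\sum_{i\le q}\frac{s_{(i)}}{i^2}.
\]
Since $\sum_{i\le q}1/i=(1+o(1))L$, it follows that $\limsup\E\{\zeta_g\}\le1$. Therefore
\[
\E|\zeta_g-1|=\E\{\zeta_g\}-1+2\E\{(1-\zeta_g)^+\}\to0 .
\]
The lemma follows because $\lambda BL/S=\max_g\zeta_g$.\qed

\section{Proofs of Lemma~\ref{le:baseline} and Theorem~\ref{th:main}}\label{ap:main}

\subsection{From Delivery Times to Average Rates}
By~\eqref{eq:rate}, $\lambda L\bar R=\Lambda(1-\gamma)\E\{\lambda BL/T\}$. Suppose that $T/(\lambda BL)\to\ell>0$ in probability, and that $T/S$ is bounded below by a positive constant. Then $\lambda BL/T$ is uniformly integrable for large $B$ by Lemma~\ref{le:fading}, and so
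\begin{equation}\label{eq:transfer}
\lambda L\bar R\to\Lambda(1-\gamma)/\ell .
\end{equation}
The lower bound on $T/S$ holds for TDM, ACC, and SCC, because $A_g\ge S$ for all $g$.

By~\eqref{eq:times} and Lemma~\ref{le:fading}, we have $\ell=\Lambda(1-\gamma)$ for TDM, and $\ell=\binom{\Lambda}{t+1}/\binom\Lambda t=\Lambda(1-\gamma)/(t+1)$ for ACC. This proves Lemma~\ref{le:baseline}.

Lemmas~\ref{le:fading} and~\ref{le:baseline} also give the following implication, which we use in the converses. For $\ell>0$ and a deterministic $o(1)$ term,
\begin{equation}\label{eq:convtransfer}
T\ge(\ell-o(1))S\ \text{ almost surely}\quad\Longrightarrow\quad\limsup\frac{\bar R}{\rtdm}\le\frac{\Lambda(1-\gamma)}{\ell}.
\end{equation}

\subsection{Gain of the SCC Scheme}
Let $\ell^\star(\gamma)$ be the piecewise linear interpolation of the points $(\gamma_m,\ell_m)$, $m\in[\Lambda+1]$. By Lemmas~\ref{le:time} and~\ref{le:fading}, $T^{\rm(SCC)}/(\lambda BL)\to\ell^\star(\gamma)$ in probability. By~\eqref{eq:transfer}, the gain tends to $\Lambda(1-\gamma)/\ell^\star(\gamma)$. This equals $m$ at $\gamma_m$, and it equals $\Lambda$ for $\gamma\ge\gamma_\Lambda$. It remains to show that
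\begin{equation}\label{eq:lines}
\ell^\star(\gamma)=\max_{m\in[\Lambda]}\frac{m-\Lambda\gamma}{\Sigma_m},\qquad\Sigma_m\triangleq\sum_{j=0}^{m-1}\frac{m-j}{\Lambda-j}.
\end{equation}
In the placement with parameter $m'\in[\Lambda+1]$, let $p_j$ be the fraction of a file cached by exactly $j$ groups. Then $\sum_jjp_j=\Lambda\gamma_{m'}$. For $j<\Lambda$, we have $p_j\le\ell_{m'}/(\Lambda-j)$, with equality if $j<m'$. Hence
\[
m-\Lambda\gamma_{m'}=\sum_j(m-j)p_j\le\sum_{j<m}(m-j)p_j\le\ell_{m'}\Sigma_m ,
\]
with equality throughout if $m'\in\{m,m+1\}$. The $m$-th line in~\eqref{eq:lines} thus passes through points $m$ and $m+1$, and no point lies below it. This proves~\eqref{eq:lines} and Theorem~\ref{th:main}.\qed

\section{Proof of Corollary~\ref{co:double}}\label{ap:double}

Write $G=G^\star$ and $\ell=\ell^\star(\gamma)$. Suppose first that $\gamma\in[\gamma_m,\gamma_{m+1}]$ with $m<\Lambda$. The placement then has $p_j=\ell/(\Lambda-j)$ for $j<m$, has $p_m=\theta\ell/(\Lambda-m)$ for some $\theta\in[0,1]$, and has $p_j=0$ for $j>m$. Therefore $\Lambda-t=\sum_j(\Lambda-j)p_j=(m+\theta)\ell$, which means that $G=m+\theta$. The identity $\sum_jp_j=1$ becomes
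\begin{equation}\label{eq:implicit}
\frac1{\Lambda-t}=\frac1G\int_0^G\frac{\dd z}{\Lambda-\lfloor z\rfloor}.
\end{equation}
Jensen's inequality gives $t\ge\frac1G\int_0^G\lfloor z\rfloor\dd z\ge(G-1)/2$, which is the upper bound in~\eqref{eq:double}.

If $G<\Lambda$, we use $\lfloor z\rfloor\le z$ and the fact that the logarithmic mean is at least the geometric mean:
\[
\frac1{\Lambda(1-\gamma)}\le\frac1G\ln\frac{\Lambda}{\Lambda-G}\le\frac1{\sqrt{\Lambda(\Lambda-G)}}.
\]
Hence $G\ge\Lambda(1-(1-\gamma)^2)=(2-\gamma)\Lambda\gamma$. This bound is trivial if $G=\Lambda$.

Suppose that $t\ge1$ is an integer and $G\le t+1$. The integrand in~\eqref{eq:implicit} is then at most $1/(\Lambda-t)$ on $[0,G)$, and strictly smaller on $[0,1)$. This contradicts~\eqref{eq:implicit}, so $G>t+1$.

For $\gamma>\gamma_\Lambda$, we have $G=\Lambda$. The upper bound follows from its validity at $\gamma_\Lambda$, and the other two claims are immediate.

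Finally, for integers $t$ and $m$,
\[
m(m+1)-2(m-t)(2t+1)=(m-2t)(m-2t-1)\ge0 .
\]
Thus $\Lambda\Sigma_m\ge m(m+1)/2\ge(m-t)(2t+1)$, and~\eqref{eq:gstar} gives $G\ge(1-\gamma)(2t+1)$.\qed

\section{Proof of Theorem~\ref{th:layered}}\label{ap:layered}

The proof compares each group with a fictitious receiver that knows only the widely cached subfiles, and integrates this comparison over all SNRs. It uses two classical tools, the principal partition of a submodular function~\cite{Fujishige} and Shearer's inequality~\cite{Shearer}. We prove the forms that we need.

\subsection{Reduction to Entropy Inequalities}
Pass to a subsequence of file sizes along which the size of each $W_d^\Tc$, divided by $F$, has a limit $w_{d,\Tc}$. Fix a channel realization and a vector of distinct demands. Along a further subsequence, the sets $\Jc_k$ are constant, each $\E\|X_i^n\|^2/F$ has a limit $e_i$, and every joint entropy of messages and subfiles, divided by $F$, has a limit. We denote the limiting entropies by $\bH$ and the limiting mutual informations by $\bI$. They obey the usual Shannon inequalities.

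Put $e(\Jc)\triangleq\sum_{i\in\Jc}e_i$. Orthogonality gives $e(\Ic)\le T$. A Gaussian channel of SNR $s$ conveys at most $s$ nats per unit of input energy. Definition~\ref{de:layered} and Fano's inequality therefore give, for $k\in\Uc_g$,
\begin{align}
\bH(M_{\Jc'}\,|\,M_{\Jc_k\setminus\Jc'},Z_g)&\le s_k\,e(\Jc')\quad\text{for all }\Jc'\subseteq\Jc_k,\label{eq:fano1}\\
\bH(W_{d_k}\,|\,M_{\Jc_k},Z_g)&=0.\label{eq:fano2}
\end{align}

\subsection{The Largest Decodable Set of Layers}
Let $\Ac$ be a collection of subfiles, and let $s>0$. Call a set $\Jc\subseteq\Ic$ \emph{$(\Ac,s)$-decodable} if
\[
\bH(M_{\Jc'}\,|\,M_{\Jc\setminus\Jc'},\Ac)\le s\,e(\Jc')\quad\text{for all }\Jc'\subseteq\Jc .
\]
This property is preserved when $\Ac$ or $s$ increases. Let $\Jc^*=\Jc(\Ac,s)$ be an inclusion-maximal minimizer of
\[
\varphi_s(\Jc)\triangleq\frac1s\bH(M_\Jc|\Ac)+e(\Ic\setminus\Jc).
\]
The inequalities $\varphi_s(\Jc^*)\le\varphi_s(\Jc^*\setminus\Jc')$ say that $\Jc^*$ is $(\Ac,s)$-decodable. If $\Jc$ is any $(\Ac,s)$-decodable set and $\Jc'=\Jc\setminus\Jc^*$, then
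\[
\varphi_s(\Jc^*\cup\Jc)-\varphi_s(\Jc^*)=\frac1s\bH(M_{\Jc'}|M_{\Jc^*},\Ac)-e(\Jc')\le0 ,
\]
and maximality forces $\Jc\subseteq\Jc^*$. Thus $\Jc(\Ac,s)$ is the largest $(\Ac,s)$-decodable set. In particular, it grows with $\Ac$ and with $s$.

The function $s\mapsto\min_\Jc\varphi_s(\Jc)$ is continuous. Except at finitely many points, its derivative is $-\bH(M_{\Jc(\Ac,s)}|\Ac)/s^2$. It tends to $0$ as $s\to\infty$, and as $s\downarrow0$ it tends to
\[
\Ec(\Ac)\triangleq\min\{e(\Ic\setminus\Jc):\bH(M_\Jc|\Ac)=0\}.
\]
Consequently,
\begin{equation}\label{eq:area}
\int_0^\infty\bH(M_{\Jc(\Ac,s)}|\Ac)\frac{\dd s}{s^2}=\Ec(\Ac).
\end{equation}
Note that $\Ec(\Ac)\le T$, and that $\Ec(\Ac)$ cannot increase when $\Ac$ grows.

\subsection{Subfiles Cached by at Most $\nu$ Groups}
Fix $\nu\in\{0,\dots,\Lambda-1\}$, and let $\Cc$ be the collection of all subfiles $W_d^\Tc$ with $|\Tc|>\nu$. For $s>0$, define
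\[
D_g\triangleq\{W_{d_k}^\Tc:\ k\in\Uc_g,\ s_k\le s,\ g\notin\Tc,\ |\Tc|\le\nu\},
\]
together with $V\triangleq M_{\Jc(\Cc,s)}$ and $V_g\triangleq M_{\Jc(\Cc\cup Z_g,s)}$.

The tuple $V_g$ contains $V$. By~\eqref{eq:fano1}, it also contains $M_{\Jc_k}$ for every $k\in\Uc_g$ with $s_k\le s$. Hence $\bH(D_g|V_g,Z_g)=0$ by~\eqref{eq:fano2}. Since $D_g$ is independent of $(\Cc,Z_g)$, we get
\begin{align}
\bH(V_g|\Cc,Z_g)&\ge\bH(D_g)+\bH(V|\Cc,Z_g,D_g)\notag\\
&=\bH(D_g)+\bH(V|\Cc)-\bI(V;Z_g,D_g|\Cc).\label{eq:group}
\end{align}
List the subfiles outside $\Cc$ as $P_1,P_2,\dots$. They are independent, so the chain rule gives
\[
\bI(V;Z_g,D_g|\Cc)\le\sum_{i:\,P_i\in Z_g\cup D_g}\bI(V;P_i|P_1,\dots,P_{i-1},\Cc).
\]
Each $P_i$ lies in at most $\nu$ caches. Since the demands are distinct, it also lies in at most one $D_g$. Summing over $g$ yields $\sum_g\bI(V;Z_g,D_g|\Cc)\le(\nu+1)\bH(V|\Cc)$. With~\eqref{eq:group}, this gives
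\[
\sum_g\bH(D_g)\le\sum_g\big(\bH(V_g|\Cc,Z_g)-\bH(V|\Cc)\big)+(\nu+1)\bH(V|\Cc).
\]
We integrate against $\dd s/s^2$. By~\eqref{eq:area} and $\int_{s_k}^\infty\dd s/s^2=1/s_k$,
\begin{align}
\sum_g\sum_{k\in\Uc_g}\frac1{s_k}\sum_{\Tc\not\ni g,\,|\Tc|\le\nu}w_{d_k,\Tc}
&\le\sum_g\big(\Ec(\Cc\cup Z_g)-\Ec(\Cc)\big)+(\nu+1)\Ec(\Cc)\notag\\
&\le(\nu+1)T.\label{eq:key}
\end{align}

\subsection{Optimization Over the Placement}
As in~\cite{YMA}, we average~\eqref{eq:key} over all vectors of distinct demands. Let $p_j\triangleq\frac1N\sum_d\sum_{|\Tc|=j}w_{d,\Tc}$, so that $\sum_jp_j=1$ and $\sum_jjp_j\le\Lambda\gamma$. Since $\sum_{k\in\Uc_g}1/s_k\ge S$, we obtain
\begin{equation}\label{eq:cumulative}
S\sum_{j=0}^{\nu}(\Lambda-j)p_j\le(\nu+1)T,\qquad\nu=0,\dots,\Lambda-1 .
\end{equation}
Fix $m\in[\Lambda]$. Put $\alpha_j\triangleq(m-j)/(\Lambda-j)$ for $j<m$, and $\alpha_m\triangleq0$. This sequence is nonincreasing. Multiplying~\eqref{eq:cumulative} by $\alpha_\nu-\alpha_{\nu+1}$ and summing over $\nu<m$ gives
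\[
T\,\Sigma_m\ge S\sum_{j<m}(m-j)p_j\ge S(m-\Lambda\gamma).
\]
By~\eqref{eq:lines}, $T\ge\ell^\star(\gamma)S$. The theorem follows from~\eqref{eq:convtransfer}.\qed

\section{Proof of Theorem~\ref{th:general}}\label{ap:general}

\subsection{A Cut-Set Inequality}
We use a linearized form of the degraded-channel converses in~\cite{BWY,Amiri}. Let $Y^n(s)\triangleq\sqrt sX^n+\xi^n$, and let $\Ac$ be any side information. By~\cite{GSV}, the derivative of $I(X^n;Y^n(s)|\Ac)$ in $s$ is the minimum mean square error of estimating $X^n$ from $(Y^n(s),\Ac)$. This error is nonincreasing in $s$ and is at most $n$. Hence $I(X^n;Y^n(s)|\Ac)/s$ is also nonincreasing and at most $n$.

Fix a set $\Gc$ of $\sigma$ groups, with joint cache content $Z_\Gc$. Take the $q$ weakest users of each of these groups, and label them $1,\dots,\sigma q$ in order of increasing SNR. Put
\[
\Ac_i\triangleq(Z_\Gc,W_{d_1},\dots,W_{d_i}),\qquad\psi_i(s)\triangleq I(X^n;Y^n(s)|\Ac_i)/s .
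\]
By the chain rule and Fano's inequality, as $F\to\infty$,
\[
\psi_{i-1}(s_i)-\psi_i(s_i)=\frac{I(W_{d_i};Y^n(s_i)|\Ac_{i-1})}{s_i}\ge\frac{H(W_{d_i}|\Ac_{i-1})}{s_i}-o(F).
\]
Since $\psi_i(s_i)\ge\psi_i(s_{i+1})$, summing over $i$ gives
\begin{equation}\label{eq:cut}
\sum_{i=1}^{\sigma q}\frac{H(W_{d_i}|\Ac_{i-1})}{s_i}\le n+o(F).
\end{equation}

\subsection{Arbitrary Placement}
Average~\eqref{eq:cut} over all vectors of distinct demands. Given $d_1,\dots,d_{i-1}$, the demand $d_i$ is uniform over at least $N-\Lambda q\ge N(1-q/B)$ independent files. The sum of $I(W_d;Z_\Gc|W_{d_1},\dots,W_{d_{i-1}})$ over these files is at most $H(Z_\Gc)\le\sigma\gamma NF$. The average of $H(W_{d_i}|\Ac_{i-1})$ is therefore at least
\[
F\Big(1-\frac{\sigma\gamma}{1-q/B}\Big).
\]
As $q/B\to0$, we get $T\ge(\sigma(1-\sigma\gamma)-o(1))S$ whenever $\sigma\gamma<1$. The first inequality in~\eqref{eq:general} now follows from~\eqref{eq:convtransfer}.

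The two conditions in~\eqref{eq:ends} are $\gamma\le\gamma_2$ and $\gamma\ge\gamma_\Lambda$. In these ranges, $\ell^\star(\gamma)$ equals $\Lambda(1-\Lambda\gamma)$ and $1-\gamma$, respectively. These are the values of $\sigma(1-\sigma\gamma)$ at $\sigma=\Lambda$ and $\sigma=1$. The middle term of~\eqref{eq:general} is then at most $G^\star$, and by Theorem~\ref{th:main} it equals $G^\star$.

If $\gamma>1/(2\Lambda-1)$, an integer $\sigma$ nearest to $1/(2\gamma)$ lies in $[\Lambda]$, and
\[
\sigma(1-\sigma\gamma)=\frac1{4\gamma}-\gamma\Big(\sigma-\frac1{2\gamma}\Big)^2\ge\frac{1-\gamma^2}{4\gamma}.
\]
By Corollary~\ref{co:double}, the middle term of~\eqref{eq:general} is then at most $4\Lambda\gamma/(1+\gamma)\le2(2-\gamma)\Lambda\gamma\le2G^\star$.

\subsection{Uncoded Placement}
For distinct demands, $H(W_{d_i}|\Ac_{i-1})$ is now the total size of the subfiles $W_{d_i}^\Tc$ with $\Tc\cap\Gc=\emptyset$. Average~\eqref{eq:cut} over the demands and over the sets $\Gc$ of size $\sigma$. With $p_j$ as in Appendix~\ref{ap:layered}, we obtain
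\[
T\ge S\sigma\sum_jp_j\frac{\binom{\Lambda-j}{\sigma}}{\binom\Lambda\sigma}\ge S\sigma\frac{\binom{\Lambda-t}{\sigma}}{\binom\Lambda\sigma},
\]
because the sequence $j\mapsto\binom{\Lambda-j}{\sigma}$ is convex and nonincreasing. Together with~\eqref{eq:convtransfer}, this proves the first inequality in~\eqref{eq:uncoded}.

The maximum over $\sigma$ is at least the mean under $\sigma\sim\mathrm{Bin}(\Lambda,x)$, which is $(\Lambda-t)x(1-x)^t$. Taking $x=1/(t+1)$ bounds the second term of~\eqref{eq:uncoded} by
\[
\frac{(t+1)^{t+1}}{t^t}=\exp\Big(1+\int_t^{t+1}\ln z\,\dd z\Big)\le e\Big(t+\frac12\Big),
\]
where we used the concavity of the logarithm. The last inequality in~\eqref{eq:uncoded} follows from Corollary~\ref{co:double}.\qed

\end{document}
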